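\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathscr A}
\newcommand{\jk}{\langle k\rangle}

\begin{document}

\title[From a Stefan problem to K--S by one contraction]
{From a 2D weakly nonlinear Stefan problem to the
Kuramoto--Sivashinsky equation by one contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brauner, Hulshof and Lorenzi proved that, close to the onset of
instability, the front in a quasi-steady Stefan problem follows a solution
of the Kuramoto--Sivashinsky equation (K--S). We give a short and
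elementary proof of their theorem. Once the temperature is eliminated, the
front equation is parabolic uniformly in the small parameter $\e$. A single
contraction, on the whole time interval and in a ball of radius $O(\e)$
around the solution of K--S, then gives existence and the error estimate
together. The argument needs slightly less regularity of the initial datum
and also controls three derivatives of the error.
\end{abstract}

\maketitle

\section{Introduction}

When a planar front is about to lose stability, one expects a scalar
equation for its position to describe the whole free boundary problem. The
classical example is Sivashinsky's formal analysis of flames \cite{siva},
which leads to the Kuramoto--Sivashinsky equation (K--S). With the
coefficients relevant here, this equation is
\begin{equation}\label{KS}
\Phi_\tau+3\Phi_{\eta\eta\eta\eta}+\Phi_{\eta\eta}+\tfrac12(\Phi_\eta)^2=0.
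\end{equation}

Brauner, Hulshof and Lorenzi \cite{BHL} justified such a reduction for a
quasi-steady, weakly nonlinear version of a solidification model of
Frankel. The front is at $-t+\varphi(t,y)$. In the frame attached to it,
the temperature is the planar profile $\min\{e^x,1\}$ plus a perturbation
$u(t,x,y)$, and
\begin{equation}\label{stefan}
\left\{
\begin{aligned}
&u_x-\Delta u=\big(\varphi_t+(\varphi_y)^2-\varphi_{yy}\big)
 e^x\chi_{(-\infty,0)}(x),\qquad x\ne0,\\
&[u_x]=\varphi_t+(\varphi_y)^2,\\
&u|_{x=0}=-\gamma\varphi_{yy}+\varphi_t+\tfrac12(\varphi_y)^2.
\end{aligned}
\right.
\end{equation}
Here $[u_x]=u_x|_{x=0^+}-u_x|_{x=0^-}$, the constant $\gamma>0$ is the
surface tension, and both unknowns are periodic in $y$. By \cite{BHL08},
the planar front is unstable for $\gamma$ below a threshold that tends to
$1$ as the period grows. One therefore fixes $\ell_0>0$, takes the period
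$\ell_0/\sqrt\e$, and sets
\begin{equation}\label{scaling}
\gamma=1-\e,\qquad \tau=\e^2t,\qquad \eta=\sqrt\e\,y,\qquad
u=\e^2v,\qquad \varphi=\e\psi.
\end{equation}

We prove the following statement. Smooth solutions are those of
\cite{BHL}; see Definition \ref{def-smooth}.

\begin{main}
Let $\ell_0,T>0$, and let $\Phi_0\in C^6(\R)$ have period $\ell_0$. Denote
by $\Phi$ the $\ell_0$-periodic solution of \eqref{KS} on $[0,T]$ with
$\Phi(0,\cdot)=\Phi_0$. There are $\e_0\in(0,1/4]$ and $C>0$, depending
only on $\ell_0$, $T$ and $\Phi_0$, with the following property. If
$0<\e\le\e_0$ and $\gamma=1-\e$, then Problem \eqref{stefan} has exactly
one smooth solution $(u,\varphi)$ on $[0,T/\e^2]$ with period
$\ell_0/\sqrt\e$ in $y$ and $\varphi(0,y)=\e\Phi_0(\sqrt\e\,y)$. For
$0\le t\le T/\e^2$ and all $y$, it satisfies
\begin{equation}\label{main-est}
\big|D_y^j\big(\varphi(t,y)-\e\Phi(\e^2t,\sqrt\e\,y)\big)\big|
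\le C\e^{2+j/2},\qquad j=0,1,2,3.
\end{equation}
\end{main}

The Main Theorem of \cite{BHL} is the case $j=0$, with
$\Phi_0\in C^{6+2\alpha}$ for some $\alpha\in(0,1/2)$. In that paper, a
Lyapunov--Schmidt reduction for a sectorial operator gives a fourth-order
equation for $\psi$. This is rewritten as a second-order equation and
solved locally in time, at fixed $\e$, by analytic semigroups in H\"older
spaces. Energy estimates for the fourth-order form, a nonlinear Gronwall
lemma and a continuation argument complete the proof. K--S limits of other
front models are established in \cite{BFHS,BFHLS,BHLS,BHuL,AHW}, again
through a priori estimates.

Our proof rests on the observation that the second-order form already gives
uniform estimates, although its order jumps to four at $\e=0$. The symbol
$a_\e(k)$ of its linear part satisfies
\[
a_\e\ge k^2-3,\qquad |a_\e-a_0|\le 11\e k^2(a_\e+6),\qquad 0\le\e\le1/4.
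\]
By the first inequality, solving the linear equation gains two derivatives
uniformly in $\e$, whereas the nonlinearity costs only one. By the second,
$\Phi$ is a fixed point of the Duhamel map up to an error $O(\e)$. Banach's
theorem then gives a true fixed point within $O(\e)$ of $\Phi$, directly on
$[0,T]$. No semigroup theory, energy estimate or continuation argument is
needed for the front.

The tools themselves are known. A closed front equation for \eqref{stefan}
first appeared in \cite{BHL08}. We derive it by solving for the temperature
mode by mode, as is done for combustion models in \cite{BHLS,BHuL}. Wiener
algebra norms with the supremum in time inside the sum go back to Duchon
and Robert \cite{DR}, and were applied to K--S by Ambrose and Mazzucato
\cite{AM}. The exponential weight in time is Bielecki's \cite{Bi}.
Correcting an approximate solution with a small residual is the usual
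strategy for modulation equations \cite{vH,KSM}. No result of these papers
is used below.

Section \ref{sect-spaces} sets up the function spaces. Section
\ref{sect-equiv} reduces \eqref{stefan} to an equation for the front and
bounds its symbols. Section \ref{sect-proof} contains the contraction
argument. The existence of $\Phi$ on $[0,T]$, which the statement takes as
given, is classical; for completeness, the appendix proves it too.

\section{Notation and function spaces}\label{sect-spaces}

\subsection{Notation}
We set $J=[-\ell_0/2,\ell_0/2]$, $I_-=(-\infty,0]\times J$ and
$I_+=[0,+\infty)\times J$. The wave number $k$ ranges over
$(2\pi/\ell_0)\mathbb Z$, and
\[
\jk=1+|k|,\qquad
\hat w(k)=\frac1{\ell_0}\int_Jw(\eta)e^{-ik\eta}\,d\eta.
\]
For $z\in C([0,T];\mathbb C)$ and $\sigma\ge0$, let
$|z|_\sigma=\max_{0\le\tau\le T}e^{-\sigma\tau}|z(\tau)|$. If $z'+az=F$,
with $F$ continuous and $a+\sigma>0$, then
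\begin{equation}\label{ode}
|z|_\sigma\le|z(0)|+\frac{|F|_\sigma}{a+\sigma},
\end{equation}
because
$e^{-\sigma\tau}z(\tau)=e^{-(a+\sigma)\tau}z(0)
+\int_0^\tau e^{-(a+\sigma)(\tau-s)}e^{-\sigma s}F(s)\,ds$.

\subsection{Function spaces}
Let $C^{1,4}_\sharp$ be the set of functions $\psi:[0,T]\times J\to\R$ such
that $\psi_\tau$ and $D^j_\eta\psi$, $0\le j\le4$, are continuous, and
$D_\eta^j\psi$ takes equal values at the two ends of $J$ for $0\le j\le3$.
Periodic solutions of \eqref{KS} are understood in this class. The next
definition is that of \cite[Definition 4.1 and Section 6.3]{BHL}, with the
periodic boundary conditions written out. The exponent $\alpha\in(0,1/2)$
is arbitrary.

\begin{definition}\label{def-smooth}
A solution $(u,\varphi)$ of \eqref{stefan} is a smooth periodic solution if
the pair $(v,\psi)$ given by \eqref{scaling} has the following properties.
\begin{enumerate}[\rm(i)]
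\item $\psi\in C^{1,4}_\sharp$ and
$\psi_\tau\in C^{0,2+\alpha}([0,T]\times J)$, the exponents referring to
$\tau$ and $\eta$ respectively.
\item On each of $[0,T]\times I_\pm$, the function $v$ and its spatial
derivatives up to order two are continuous, and $e^{-x/2}D_x^jv$ and
$e^{-x/2}D_\eta^jv$ are bounded for $j=0,1,2$. Both $v$ and $v_\eta$ take
equal values at the two ends of $J$.
\end{enumerate}
\end{definition}

For an integer $r\ge0$, let $\A^r$ be the space of continuous functions
$w:[0,T]\times\R\to\R$, of period $\ell_0$ in $\eta$, for which the norms
\[
\|w\|_{r,\sigma}=\sum_k\jk^r|\hat w(\cdot,k)|_\sigma,\qquad
\|w\|_r=\|w\|_{r,0}
\]
are finite. It is a Banach space, and
$\|w\|_{r,\sigma}\le\|w\|_r\le e^{\sigma T}\|w\|_{r,\sigma}$. For $j\le r$,
the derivative $D_\eta^jw$ is continuous and bounded by $\|w\|_r$. The
Fourier coefficients of a product are given by convolution. Since
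$\langle k+k'\rangle\le\jk\langle k'\rangle$ and
$|z_1z_2|_\sigma\le|z_1|_0|z_2|_\sigma$, it follows that
\begin{equation}\label{product}
\|w_\eta\zeta_\eta\|_{r-1,\sigma}
\le\|w_\eta\|_{r-1}\|\zeta_\eta\|_{r-1,\sigma}
\le\|w\|_r\|\zeta\|_{r,\sigma},\qquad r\ge1.
\end{equation}

Finally, viewing $\Phi_0$ as a function that is constant in time, we have
\begin{equation}\label{inclusions}
C^{1,4}_\sharp\subset\A^1,\qquad \Phi_0\in\A^5.
\end{equation}
Indeed, for $\psi\in C^{1,4}_\sharp$, four integrations by parts give
$|\hat\psi(\cdot,k)|_0=O(\jk^{-4})$. The second claim follows from
$\sum_k\jk^{12}|\hat\Phi_0(k)|^2<\infty$ and the Cauchy--Schwarz
inequality.

\section{An equivalent problem}\label{sect-equiv}

\subsection{An equation for the front alone}\label{sub-front}
Let $0<\e\le1/4$. In the variables \eqref{scaling}, Problem \eqref{stefan}
becomes
\begin{equation}\label{rescaled}
v_x-v_{xx}-\e v_{\eta\eta}=fe^x\chi_{(-\infty,0)}\quad(x\neq0),\qquad
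[v_x]=g,\qquad v|_{x=0}=h,
\end{equation}
where
\[
g=\e\big(\psi_\tau+(\psi_\eta)^2\big),\qquad
f=g-\psi_{\eta\eta},\qquad
h=\e\big(\psi_\tau+\tfrac12(\psi_\eta)^2\big)-(1-\e)\psi_{\eta\eta}.
\]
For a smooth solution, each Fourier coefficient of $v$ satisfies
\begin{equation}\label{mode}
\hat v_x-\hat v_{xx}+\e k^2\hat v=\hat fe^x\chi_{(-\infty,0)}
\quad(x\ne0),\qquad \hat v|_{x=0}=\hat h,
\end{equation}
and $e^{-x/2}\hat v$ is bounded. The homogeneous equation has the solutions
$e^{\nu x}$ and $e^{(1-\nu)x}$, where
\begin{equation}\label{nu}
\nu=\tfrac12\big(1+\sqrt{1+4\e k^2}\big)\ge1,\qquad \nu(\nu-1)=\e k^2.
\end{equation}
The bound excludes the first for $x>0$ and the second for $x<0$. To find a
particular solution for $x\le0$, put
$p(x)=\nu^{-1}e^x\int_x^0e^{(\nu-1)s}\,ds$. For every $k$, including $k=0$,
\begin{equation}\label{p}
p(0)=0,\qquad p'=p-\nu^{-1}e^{\nu x},\qquad p''=p'-e^{\nu x},\qquad
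\e k^2p=e^x-e^{\nu x}.
\end{equation}
Hence $p'-p''+\e k^2p=e^x$, and the only admissible solution of
\eqref{mode} is
\begin{equation}\label{v}
\hat v=\hat he^{\nu x}+\hat fp(x)\quad(x\le0),\qquad
\hat v=\hat he^{(1-\nu)x}\quad(x\ge0).
\end{equation}

It remains to impose the jump condition. From \eqref{v} we get
$[\hat v_x]=(1-2\nu)\hat h+\hat f/\nu$. As $\hat f=\hat g+k^2\hat\psi$, the
condition $[\hat v_x]=\hat g$ says that
$(\nu-1)\hat g+(2\nu^2-\nu)\hat h=k^2\hat\psi$, that is,
\[
\e(2\nu^2-1)\hat\psi_\tau
+\big((1-\e)(2\nu^2-\nu)-1\big)k^2\hat\psi
+\frac\e2(2\nu^2+\nu-2)\widehat{(\psi_\eta)^2}=0.
\]
By \eqref{nu}, $2\nu^2-\nu=1+(2+1/\nu)\e k^2$. Dividing by $\e(2\nu^2-1)$,
we find that the jump condition is equivalent to the \emph{front equation}
\begin{equation}\label{front}
\hat\psi_\tau+a_\e\hat\psi=-m_\e\widehat{(\psi_\eta)^2}
\qquad\text{for all }k,
\end{equation}
where
\[
a_\e=\frac{ck^4-k^2}{b},\qquad m_\e=\frac12+\frac{\nu-1}{2b},\qquad
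b=2\nu^2-1,\qquad c=(1-\e)\Big(2+\frac1\nu\Big).
\]
These symbols are real and even in $k$, so they preserve real-valued
functions. By a solution of \eqref{front} we mean a function $\psi\in\A^1$
whose Fourier coefficients belong to $C^1([0,T])$ and satisfy
\eqref{front}.

The formulas also make sense at $\e=0$, where $\nu=b=1$, $a_0=3k^4-k^2$ and
$m_0=1/2$. Thus \eqref{front} with $\e=0$ is K--S. By \eqref{inclusions},
$\Phi$ is a solution in the sense just defined.

\subsection{Bounds for the symbols}

\begin{lemma}\label{lem-symbols}
For $0\le\e\le1/4$ and all $k$,
\begin{enumerate}[\rm(i)]
\item $a_\e\ge k^2-3$, $\ \e|a_\e|\le2k^2$ and $\ 1/2\le m_\e\le1$;
\item $|a_\e-a_0|\le11\e k^2(a_\e+6)$ and $\ |m_\e-m_0|\le\e(a_\e+6)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{nu}, $b-1=2(1+1/\nu)\e k^2$. Hence
\[
2\e k^2\le b-1\le4\e k^2\le k^2,\qquad 0\le\nu-1\le\e k^2\le b.
\]
Together with $1\le c\le3$, this gives $1/2\le m_\e\le1$,
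$\e|a_\e|\le k^2(3\e k^2+\e)/b\le2k^2$ and
\[
a_\e+1=\frac{ck^4-k^2+b}{b}\ge\frac{k^4-k^2+1}{k^2+1}\ge k^2-2.
\]
This proves (i). In particular, both $k^2$ and $|a_\e|$ are at most
$a_\e+6$, and so $|m_\e-m_0|\le\e k^2\le\e(a_\e+6)$. Next, since
$1-1/\nu=\e k^2/\nu^2$,
\[
a_0-a_\e=(b-1)a_\e+(3-c)k^4
=(b-1)a_\e+\e k^2\Big(\frac{k^4}{\nu^2}+\Big(2+\frac1\nu\Big)k^2\Big).
\]
Here $k^4/\nu^2\le2ck^4/b\le2(|a_\e|+k^2)$. Therefore
$|a_0-a_\e|\le\e k^2(6|a_\e|+5k^2)$, and (ii) follows.
\end{proof}

\subsection{Equivalence of the two problems}

\begin{prop}\label{prop-equiv}
Let $0<\e\le1/4$. If $(v,\psi)$ is a smooth solution of \eqref{rescaled},
then $\psi$ solves \eqref{front} and determines $v$. Conversely, for every
solution $\psi\in\A^5$ of \eqref{front} there is a function $v$ such that
$(v,\psi)$ is a smooth solution of \eqref{rescaled}.
\end{prop}

\begin{proof}
The first assertion follows from Subsection \ref{sub-front} and
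\eqref{inclusions}.

Let $\psi\in\A^5$ solve \eqref{front}. Since $|a_\e|\le2k^2/\e$,
$|m_\e|\le1$ and $(\psi_\eta)^2\in\A^4$, the Fourier series of $\psi$ can
be differentiated termwise in $\tau$, and $\psi_\tau\in\A^3$. Hence
Definition \ref{def-smooth}(i) holds and $f,g,h\in\A^3$.

Define $\hat v$ by \eqref{v}. We have $1\le\nu\le\jk$, and
$0\le p(x)\le|x|e^x\le e^{x/2}$ for $x\le0$. By \eqref{p}, on either side
of $x=0$,
\[
e^{-x/2}|k|^n|D_x^j\hat v(\tau,x,k)|
\le3\jk^2\big(|\hat f(\cdot,k)|_0+|\hat h(\cdot,k)|_0\big),
\qquad j+n\le2.
\]
The right-hand side is summable in $k$. So $v=\sum_k\hat ve^{ik\eta}$ can
be differentiated termwise twice in $(x,\eta)$ on $[0,T]\times I_\pm$, and
it satisfies Definition \ref{def-smooth}(ii). The three equations in
\eqref{rescaled} hold because they hold for each Fourier coefficient.
\end{proof}

\section{Solution of the front equation and proof of the main result}
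\label{sect-proof}

\subsection{The fixed point map}
For $0\le\e\le1/4$ and $\psi\in\A^1$, define $z=\Gamma_\e(\psi)$ through
the scalar linear problems
\[
\hat z_\tau+a_\e\hat z=-m_\e\widehat{(\psi_\eta)^2},\qquad
\hat z(0,k)=\hat\Phi_0(k).
\]
The fixed points of $\Gamma_\e$ in $\A^1$ are exactly the solutions of
\eqref{front} with initial value $\Phi_0$. From now on, the only property
of $\Phi_0$ that we use is $\|\Phi_0\|_5<\infty$.

\begin{lemma}\label{lem-map}
Let $0\le\e\le1/4$, $\sigma\ge8$ and $r\in\{1,2,3,4\}$. Then $\Gamma_\e$
maps $\A^r$ into $\A^{r+1}$, and
\begin{equation}\label{lip}
\|\Gamma_\e(\psi)-\Gamma_\e(\zeta)\|_{r,\sigma}
\le\frac{\|\psi+\zeta\|_r}{\sqrt\sigma}\,\|\psi-\zeta\|_{r,\sigma},
\qquad\psi,\zeta\in\A^r.
\end{equation}
Consequently, $\Gamma_\e$ has at most one fixed point in $\A^1$, and any
such fixed point belongs to $\A^5$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-symbols}(i), $|m_\e|\le1$ and
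\[
a_\e+\sigma\ge k^2+1+\frac\sigma2\ge\frac{\jk^2+\sigma}{2}
\ge\sqrt\sigma\,\jk.
\]
Applying \eqref{ode} to each mode and summing, we obtain
\begin{align*}
\|\Gamma_\e(\psi)\|_{r+1,\sigma}
&\le\|\Phi_0\|_5+2\|(\psi_\eta)^2\|_{r-1,\sigma},\\
\|\Gamma_\e(\psi)-\Gamma_\e(\zeta)\|_{r,\sigma}
&\le\sigma^{-1/2}\|(\psi+\zeta)_\eta(\psi-\zeta)_\eta\|_{r-1,\sigma}.
\end{align*}
The mapping property and \eqref{lip} now follow from \eqref{product}. Two
fixed points $\psi,\zeta\in\A^1$ coincide, by \eqref{lip} with $r=1$ and
$\sigma$ large. The mapping property, used four times, puts a fixed point
in $\A^5$.
\end{proof}

\subsection{Solving the front equation in $[0,T]$}
Since $\Phi$ is a fixed point of $\Gamma_0$, Lemma \ref{lem-map} shows that
$\Phi\in\A^5$. We may therefore set
\[
M=1+11\|\Phi\|_5+\|\Phi\|_4^2,\qquad \sigma=16(1+\|\Phi\|_3)^2,\qquad
C=2Me^{\sigma T},\qquad \e_0=\frac1{2C}.
\]
Note that $\e_0\le1/4$.

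\begin{theorem}\label{thm-front}
For $0<\e\le\e_0$, Equation \eqref{front} has a unique solution $\psi$ on
$[0,T]$ with $\psi(0,\cdot)=\Phi_0$. It belongs to $\A^5$, and
$\|\psi-\Phi\|_3\le C\e$.
\end{theorem}

\begin{proof}
The function $R=\Gamma_\e(\Phi)-\Phi$ vanishes at $\tau=0$ and satisfies
\[
\hat R_\tau+a_\e\hat R
=(a_0-a_\e)\hat\Phi+(m_0-m_\e)\widehat{(\Phi_\eta)^2}.
\]
By \eqref{ode}, Lemma \ref{lem-symbols}(ii) and $\sigma\ge6$, we have
$|\hat R|_\sigma\le11\e k^2|\hat\Phi|_\sigma
+\e|\widehat{(\Phi_\eta)^2}|_\sigma$ for each $k$. Multiplying by $\jk^3$,
summing and using \eqref{product}, we get $\|R\|_{3,\sigma}\le M\e$.

Consider the closed ball
\[
B=\{\psi\in\A^3:\ \|\psi-\Phi\|_{3,\sigma}\le2M\e\}.
\]
Its elements satisfy $\|\psi-\Phi\|_3\le C\e\le1$. So for $\psi,\zeta\in B$
we have $\|\psi+\zeta\|_3\le2(1+\|\Phi\|_3)=\sqrt\sigma/2$. By \eqref{lip},
$\Gamma_\e$ is Lipschitz on $B$ with constant $1/2$ for the norm
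$\|\cdot\|_{3,\sigma}$. It also maps $B$ into itself, because
\[
\|\Gamma_\e(\psi)-\Phi\|_{3,\sigma}
\le\tfrac12\|\psi-\Phi\|_{3,\sigma}+\|R\|_{3,\sigma}\le2M\e.
\]
By Banach's theorem, $\Gamma_\e$ has a fixed point in $B$. By Lemma
\ref{lem-map}, this fixed point lies in $\A^5$ and is the only one in
$\A^1$.
\end{proof}

\subsection{Proof of the Main Theorem}
Let $0<\e\le\e_0$, and let $\psi$ be given by Theorem \ref{thm-front}.
Proposition \ref{prop-equiv} and \eqref{scaling} provide a smooth periodic
solution $(u,\varphi)$ of \eqref{stefan} on $[0,T/\e^2]$ with the required
initial value.

For any other such solution, the rescaled front solves \eqref{front} with
initial value $\Phi_0$, again by Proposition \ref{prop-equiv}. Hence it
equals $\psi$. As the front determines the temperature, the two solutions
coincide.

Finally, for $0\le j\le3$, the left-hand side of \eqref{main-est} equals
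\[
\e^{1+j/2}|D_\eta^j(\psi-\Phi)(\tau,\eta)|
\le\e^{1+j/2}\|\psi-\Phi\|_3\le C\e^{2+j/2}.
\]
The Main Theorem is proved.\qed

\appendix
\section{Global solvability of K--S}

The following result is well known, as is the $L^2$ estimate behind it; see
\cite{Ta} and the appendix of \cite{BHL}.

\begin{prop}
If $\|\Phi_0\|_5<\infty$ and $T>0$, then \eqref{KS} has a unique solution
$\Phi\in C^{1,4}_\sharp$ on $[0,T]$ with $\Phi(0,\cdot)=\Phi_0$.
\end{prop}

\begin{proof}
Uniqueness follows from \eqref{inclusions} and Lemma \ref{lem-map}.

\emph{Step 1.} Let $\Phi$ be a fixed point of $\Gamma_0$ on an interval
$[0,T']\subset[0,T]$. Then $\Phi\in\A^5$ by Lemma \ref{lem-map}, and
$\Phi_\tau\in\A^1$ by \eqref{front}. So $\Phi$ is a $C^{1,4}_\sharp$
solution of \eqref{KS}. Multiply \eqref{KS} by $-\Phi_{\eta\eta}$ and
integrate. The cubic term is a derivative, and $k^4-3k^6\le k^2/12$, so
\[
\frac12\frac d{d\tau}\int_J(\Phi_\eta)^2d\eta
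=\int_J\big((\Phi_{\eta\eta})^2-3(\Phi_{\eta\eta\eta})^2\big)d\eta
\le\frac1{12}\int_J(\Phi_\eta)^2d\eta.
\]
Hence every Fourier coefficient of $(\Phi_\eta)^2$ is bounded by
$e^{T/6}\|\Phi_0\|_1^2$. Now \eqref{ode} with $\sigma=1$ gives a bound
independent of $T'$:
\[
\|\Phi\|_1\le N:=1+e^T\Big(\|\Phi_0\|_1
+e^{T/6}\|\Phi_0\|_1^2\sum_k\frac{\jk}{3k^4-k^2+1}\Big).
\]

\emph{Step 2.} Put $\sigma=(8eN)^2$. Consider $\Gamma_0$ on the time
interval $[0,1/\sigma]$, with any initial value $\Psi_0$ such that
$\|\Psi_0\|_5<\infty$ and $\|\Psi_0\|_1\le N$. On the ball
$\|\psi\|_{1,\sigma}\le2N$ we have $\|\psi\|_1\le2eN$, so \eqref{lip} gives
the Lipschitz constant $1/2$. Since $\|\Gamma_0(0)\|_{1,\sigma}\le N$, the
ball is invariant and contains a fixed point.

By Step 1, the value of the solution at any time $T'\le T$ that it reaches
is again an admissible $\Psi_0$. Starting from $\Phi_0$, finitely many
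steps of length $1/\sigma$ therefore cover $[0,T]$.
\end{proof}

\end{document}
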